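\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\ii}{{\rm i}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\TT}{\mathbb{T}^3}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ax}{ax}
\DeclareMathOperator{\curl}{curl}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof. }}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{A sharp criterion for the nonlinear stability of cosmological singularities with variable vacuum energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study geodesic cold dark matter that exchanges energy with a variable vacuum energy, without assuming any symmetry or any particular interaction. We prove that a flat Friedmann--Robertson--Walker solution on the three-torus, with monotone scale factor $a$, is nonlinearly stable up to its final time $t_s\le\infty$ if and only if $\int^{t_s}a^{-3}\big(\int^t a\,d\tilde t\big)dt$ converges. It follows that the \emph{big brake, big separation, big freeze} and \emph{big rip} all form from open sets of inhomogeneous data. The \emph{infinite $\gamma$-singularity} and the \emph{new $w$-singularity} are unstable, since arbitrarily small perturbations produce a caustic first. A big crunch $a\propto(t_s-t)^q$ is stable exactly when $q<1/3$. For singularities at finite time and finite scale factor we construct the general solution from data of any size on the singular hypersurface, and we continue it uniquely to the other side. Finally, we decide the Tipler and Kr\'olak criteria along every causal geodesic of the perturbed spacetimes.
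\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The observed acceleration of the Universe leaves its final state open, and many dark energy models end in a singularity after a finite time \cite{NOT,review}. Chimento and Richarte \cite{CR} showed that a single nonlinear interaction between dark matter and a variable vacuum energy (VVE) produces a whole list of such endings. Depending on one parameter, they found a big brake, a big separation, a big freeze, a big rip or crunch, or one of two abrupt events at infinite time. They also computed the Tipler and Kr\'olak integrals \cite{TK} for comoving observers. Further interactions were analyzed in \cite{BRSS,CCR}. These results concern exact Friedmann--Robertson--Walker (FRW) metrics. An ending can describe a real universe only if it survives the presence of inhomogeneities.

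The closest work on this question is linear or formal. Barrow and Lip \cite{BL} studied linear adiabatic perturbations of sudden and big rip singularities. Barrow, Cotsakis and Tsokaros \cite{BCT} found an asymptotic series near a sudden singularity with the number of free functions of a general solution. Giovannini \cite{Gio} applied a gradient expansion to the big rip, and the inevitability of the rip in inhomogeneous models has recently been questioned \cite{SBW}.

Nonlinear theorems exist for other regimes. Future stability is known for dust with a cosmological constant \cite{BRR,HS}, for Chaplygin fluids \cite{LW}, for dust near the Milne model \cite{FOW}, and for polytropes near the Einstein--de Sitter model \cite{BFW}. Speck \cite{Speck} gave integral conditions on the scale factor under which a test fluid is stable. In the contracting direction, stability is known for scalar fields \cite{RS}, including the ekpyrotic range \cite{BGIO}. We know of no nonlinear stability theorem for a big brake, big separation, big freeze or big rip. Nor do we know of a necessary and sufficient stability condition for a self-gravitating model with an arbitrary monotone scale factor.

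We supply both for cold dark matter coupled to VVE through the geodesic interaction of \cite{WDW}. We first remove the background from the Einstein equations, after which the singular vacuum energy acts only through a coefficient proportional to $H$. We then prove that one integral decides stability (Theorem 1) and construct the general solution near singularities with finite scale factor (Theorem 2). With these results we go through the list of \cite{CR}, and we determine the strength of each stable singularity along all causal geodesics (Theorem 3).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Covariant interaction framework}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We set $8\pi G=1$ and take pressureless matter, which is the case $\gamma_m=1$ of \cite{CR}. If $\rho_m$ and $u$ are its density and unit velocity and $\rho_x$ is the VVE density, the Einstein equations are
\be\label{ein}
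{\cal R}_{\mu\nu}-\tfrac12{\cal R}g_{\mu\nu}=\rho_m u_\mu u_\nu-\rho_x\,g_{\mu\nu}.
\ee
As in \cite{CR}, no sign is imposed on the densities. A flat FRW solution with $H=\dot a/a$ and interaction term $Q$ has total density $\bar\rho=3H^2$ and
\be\label{bg}
\bar\rho_m=-2\dot H,\qquad \bar\rho_x=V(t)\equiv 3H^2+2\dot H,\qquad \dot V=3HQ .
\ee
We fix any such background, smooth on $[t_0,t_s)$ with $t_s\le\infty$, and normalize $a(t_0)=1$. The spatial sections are tori $\TT$ with flat metric $\delta$.

Away from homogeneity the interaction needs a covariant form. In the geodesic model \cite{WDW} the energy flows along $u$. If $\dot V\neq0$ we can write $\dot V={\cal Q}(V)$, and the local law is
\be\label{cov}
\nabla_\mu\rho_x=-{\cal Q}(\rho_x)\,u_\mu .
\ee
On any solution of (\ref{ein}) and (\ref{cov}), define a function $t$ by $\rho_x=V(t)$. Then (\ref{cov}) becomes
\be\label{mim}
u_\mu=-\nabla_\mu t,\qquad \rho_x=V(t).
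\ee
Thus the flow is geodesic and irrotational, and $t$ is its proper time. If $\dot V$ has zeros we take (\ref{mim}) as the definition of the model. It is also known as mimetic matter with a potential \cite{mimetic}. In comoving coordinates the metric is, with no loss of generality,
\be\label{met}
ds^2=-dt^2+a^2(t)\,h_{ij}(t,x)\,dx^idx^j .
\ee

In this paper $\eta=\int_{t_0}^t dt/a$ is conformal time, a prime is $\partial_\eta$, and $\cH=a'/a=aH$. The connection $\nabla$, the curvatures ${\rm Ric}$ and $R$, and the Einstein tensor $G$ now refer to $h$, which also raises indices. We put
\be\label{def}
k=\tfrac12h',\qquad \sigma=\tfrac12\left[(\tr k)^2-\tr k^2\right],\qquad r=\tfrac12R+\sigma .
\ee
The slices have shape operator $K=H\id+k/a$. The Einstein equations consist of the Codazzi constraint, the Gauss constraint $2(\rho_m+V)=R/a^2+(\tr K)^2-\tr K^2$, and $\dot K+(\tr K)K+{\rm Ric}/a^2=(\frac12\rho_m+V)\id$. Using (\ref{bg}), they become
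\begin{align}
&\nabla^jk_{ij}=\nabla_i\tr k, \label{mom}\\
&\rho_m=\bar\rho_m+\Delta,\qquad \Delta=a^{-2}\left(2\cH\tr k+r\right),\label{ham}\\
&k'+2\cH k+(\tr k)\,k+{\rm Ric}=\tfrac12r\,\id ,\label{evo}
\end{align}
with mixed components in (\ref{evo}). Equation (\ref{ham}) only defines $\rho_m$, and the balance equation for the matter follows from the Bianchi identity. The problem is therefore (\ref{mom}) and (\ref{evo}), from which $V$, $\dot H$ and $H^2$ have cancelled. We call a smooth pair $(h,k)$ on $\TT$ that obeys (\ref{mom}) a \emph{data set}.

To solve these equations we use the self-dual connection of Ashtekar. It is known to give symmetric hyperbolic forms of the vacuum equations \cite{Ash}, and a related vacuum system in geodesic gauge appears in \cite{FS}. Since our source terms are different, we give the derivation.

For vector-valued forms write $Z\cdot W=Z^i\wedge W^i$ and $(Z\times W)^i=\epsilon_{ijl}Z^j\wedge W^l$. Let $e=(e^i)$ be an oriented coframe with dual frame $e_i$, metric $h=e^i\otimes e^i$, Hodge star $*$ and volume form $\omega$. We identify a one-form $Z^i=Z_{ij}e^j$ with its matrix and set $(\ax Z)_i=\epsilon_{ijl}Z_{jl}$. Then
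\be\label{alg}
\begin{gathered}
Z\times e=*(\id\tr Z-Z^T),\qquad Z\cdot e=-(\ax Z)_l*\!e^l,\\
(*Z)\cdot W=Z\cdot *W=\tr(ZW^T)\,\omega,\qquad (*Z)\times W=Z\times *W=\ax(ZW^T)\,\omega .
\end{gathered}
\ee
Regard $U=(e,\Gamma,k,r)$ as independent unknowns, namely three vector-valued one-forms and a function. Put $D=d+\Gamma\times{}$, $A=\Gamma+\ii k$, $D_A=d+A\times{}$ and $F=dA+\frac12A\times A$. Then
\be\label{psi}
\Psi\equiv *F=Y+\ii X,\qquad Y=*\left(d\Gamma+\tfrac12\Gamma\times\Gamma-\tfrac12k\times k\right),\qquad X=*Dk .
\ee
The reduced system, in which the prime acts on forms, is
\be\label{red}
e'=k,\qquad \Gamma'=X,\qquad k'=-Y-2\cH k-\tfrac12re,\qquad r'=-r\tr k-4\cH\sigma .
\ee

Take coordinate components and multiply the second and third equations by the positive matrix $\sqrt{\det h}\,h^{-1}$. Their spatial derivative terms become ${\rm rot}\,k^i$ and $-{\rm rot}\,\Gamma^i$, where ${\rm rot}$ is the Euclidean curl, just as in Maxwell's equations. So (\ref{red}) has the symmetric hyperbolic form
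\be\label{sh}
{\sf A}^0(e)\,U'={\sf A}^j\partial_jU+f_0(U)+\cH f_1(U),
\ee
with constant ${\sf A}^j$. By the standard theory \cite{Kato}, smooth initial values launch a unique smooth local solution. This solution persists, where $\cH$ is smooth, as long as $\|U\|_{C^1}$ and $e^{-1}$ stay bounded.

\head{Lemma 1.} {\it Given a data set, let $e$ be an orthonormal coframe, $\Gamma$ its Levi-Civita connection and $r$ the function in (\ref{def}). The solution of (\ref{red}) with these initial values gives the unique smooth solution of (\ref{mom}) and (\ref{evo}). The relations $De=0$ and (\ref{def}) hold at all times, and $\Psi$ is symmetric.}

\pf Define the constraint quantities
\[
\Theta=De,\qquad S=k\cdot e,\qquad v=\ax\Psi,\qquad \phi=\tr\Psi+r .
\]
If $\Theta=S=0$, then $\Gamma$ is the Levi-Civita connection, $k$ is symmetric, and
\be\label{YX}
Y=G-k^2+(\tr k)k-\sigma\id,\qquad X=\curl k,\qquad (\curl Z)_{ij}\equiv\epsilon_{jlm}\nabla_lZ_{im}.
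\ee
In that case $v=\ii(\nabla\tr k-{\rm div}\,k)$ and $\phi=r-\frac12R-\sigma$. Hence all four quantities vanish initially.

Write $\simeq$ for equality up to terms that are real-linear in the undifferentiated $(\Theta,S,v,\phi)$, with smooth coefficients. From (\ref{alg}) and (\ref{red}),
\be\label{c1}
\Theta'=Dk+\Gamma'\times e=*(X-X^T+\id\tr X)\simeq0,\qquad S'=-Y\cdot e-2\cH S\simeq0 .
\ee
We also have $D_Ae=\Theta+\ii k\times e$ and
\be\label{c2}
dS=({\rm Im}\,\phi)\,\omega-k\cdot\Theta\simeq0,\qquad
D_A(k\times e)=({\rm Im}\,v)\,\omega-k\times\Theta+\ii\ax(k\tr k-k^2)\,\omega\simeq0 .
\ee
Put $Z=\Psi+2\cH k+\frac12re$. Then $A'=-\ii Z$, so that
\be\label{Fp}
F'=-\ii D_AZ .
\ee
The identities (\ref{alg}) give exactly
\[
Z\cdot e=-v_l*\!e^l+2\cH S,\qquad Z\times e=*(\phi\id+\Psi-\Psi^T)-F+2\cH\,k\times e ,
\]
where $(\Psi-\Psi^T)_{ij}=\epsilon_{ijl}v_l$. Using the Leibniz rule, (\ref{c2}) and the Bianchi identity $D_AF=0$, we obtain
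\begin{align*}
F'\cdot e&\simeq-\ii\,d(Z\cdot e)+Z\cdot(k\times e)\simeq\left[\ii\,e_l(v_l)+4\cH\sigma-\tr(\Psi k)\right]\omega,\\
(F'\times e)_i&\simeq\left[-\ii D_A(Z\times e)+Z\times(k\times e)\right]_i\simeq\left[-\ii\,e_i(\phi)-\ii\,\epsilon_{ijl}e_j(v_l)-\ax(\Psi k)_i\right]\omega .
\end{align*}
Now differentiate $\phi\,\omega=F\cdot e+r\omega$ and $v\,\omega=F\times e$. The remaining terms are $F\cdot k\simeq\tr(\Psi k)\omega$, $(r\omega)'=-4\cH\sigma\omega$ and $F\times k\simeq\ax(\Psi k)\omega$. They cancel the undifferentiated terms above and leave
\be\label{c3}
\phi'\simeq\ii\,e_l(v_l),\qquad v_i'\simeq-\ii\,e_i(\phi)-\ii\,\epsilon_{ijl}e_j(v_l).
\ee
The coefficient matrices in (\ref{c3}) are Hermitian. Thus (\ref{c1}) and (\ref{c3}) form a linear homogeneous symmetric hyperbolic system with zero initial values, and the constraints vanish for all times. This gives (\ref{def}) and (\ref{mom}). Since $(k^i)'=(k'+k^2)_{ij}e^j$, the third equation of (\ref{red}) together with (\ref{YX}) is (\ref{evo}).

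Conversely, take a solution of (\ref{mom}) and (\ref{evo}) and transport the coframe by $e'=k$. It stays orthonormal, and with its Levi-Civita connection all constraints vanish. The map $W\mapsto W\times e$ is injective, so $\Theta'=0$ forces $\Gamma'=X$. The computation of $\phi'$ then forces the last equation of (\ref{red}). Uniqueness for (\ref{red}) therefore gives uniqueness for (\ref{evo}). \eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The interaction produces stable and unstable singularities}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{General properties}

We first reduce the dynamics to two scalar inequalities, by means of a curvature energy of Bel--Robinson type (compare \cite{AM}). Define
\[
\|Z\|^2=\sum_{j=0}^3\int_{\TT}|\nabla^jZ|^2\,\omega,\qquad \xi=\|k\|,\qquad \zeta=\left(\|\Psi\|^2+\|r\|^2\right)^{1/2},\qquad \cH_-=\max(-\cH,0).
\]

\head{Lemma 2.} {\it There is a constant $C$, depending only on the flat torus, such that while $\frac12\delta\le h\le2\delta$ we have, for almost every $\eta$,
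\begin{align}
\xi'&\le-2\cH\xi+C(\zeta+\xi^2),\label{i1}\\
\zeta'&\le2\cH_-\zeta+C\xi(\zeta+\xi^2)+C|\cH|\xi^2 .\label{i2}
\end{align}
If in addition $\xi$ and $\zeta$ are bounded on a finite interval of $\eta$, then so are $\|U\|_{C^1}$ and $e^{-1}$.}

\pf The scalar embeddings $H^1\subset L^6$ and $W^{1,6}\subset L^\infty$ have uniform constants for these metrics. Since $|d|Z||\le|\nabla Z|$, they give
\be\label{sob}
\sup\left(|Z|+|\nabla Z|\right)\le C\|Z\|,\qquad
\big\|\,|\nabla^{j_1}Z|\,|\nabla^{j_2}W|\,\big\|_{L^2}\le C\|Z\|\,\|W\|\quad(j_1+j_2\le3).
\ee
Let the prime now act on frame components, and let $\star$ denote any product with constant coefficients. Equations (\ref{red}) and (\ref{Fp}) read
\be\label{fr}
\begin{gathered}
k'=-2\cH k-Y-\tfrac12r\id-k^2,\qquad r'=k\star r+\cH\,k\star k,\\
\Psi'=-\ii\curl\Psi-2\ii\cH X-\tfrac{\ii}{2}\curl(r\id)+k\star\Psi+k\star r+\cH\,k\star k .
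\end{gathered}
\ee
We have $\omega'=(\tr k)\omega$. Because $e'=k$ and $\Gamma'=\curl k$, we also have $[\partial_\eta,\nabla^j]Z=\sum_{j_1+j_2=j}\nabla^{j_1}k\star\nabla^{j_2}Z$. By (\ref{sob}), these two effects contribute at most $C\xi\|Z\|^2$ to $(\|Z\|^2)'$. The first equation of (\ref{fr}) now gives (\ref{i1}).

For (\ref{i2}) we compute $\frac12(\zeta^2)'$. The $\star$ terms contribute at most $C\xi\zeta^2+C|\cH|\xi^2\zeta$. The term $-2\ii\cH X$ contributes $-2\cH\|X\|^2\le2\cH_-\zeta^2$. The tensor $\curl(r\id)$ is antisymmetric and $\Psi$ is symmetric, so this term contributes nothing at any order.

It remains to treat $-\ii\curl\Psi$. The operator $\curl$, acting on the last index of a tensor, is symmetric for the $L^2$ product. The contribution at order $j$ is therefore
\be\label{comm}
\big\langle\nabla^jY,[\nabla^j,\curl]X\big\rangle-\big\langle\nabla^jX,[\nabla^j,\curl]Y\big\rangle .
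\ee
It vanishes for $j=0$. In three dimensions $G$ determines the Riemann tensor, so
\[
[\nabla^j,\curl]Z=\sum_{j_1+j_2=j-1}\nabla^{j_1}G\star\nabla^{j_2}Z .
\]
In the first term of (\ref{comm}), $X=\curl k$ carries at most two derivatives. The same holds for the second term after one integration by parts. By (\ref{sob}) both are bounded by $C\xi\|G\|\zeta$, and $\|G\|\le\zeta+C\xi^2$ by (\ref{YX}). This proves (\ref{i2}).

For the last statement, the bounds on $h$ control $e$ and $e^{-1}$, and $\Gamma'=X$ controls $\Gamma$. By (\ref{sob}), the components $k_{ij}$, $X_{ij}$, $r$ and their first partial derivatives are then bounded. Differentiating $(e^i)'=k_{ij}e^j$ and $(\Gamma^i)'=X_{ij}e^j$ in space and applying Gronwall's inequality bounds $\partial e$ and $\partial\Gamma$. \eop

The quantity that decides stability is
\be\label{I}
\cI(t)=\int_{t_0}^{t}\frac{dt_1}{a^3(t_1)}\int_{t_0}^{t_1}a(t_2)\,dt_2
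=\int_0^{\eta}\frac{d\eta_1}{a^2}\int_0^{\eta_1}a^2\,d\eta_2,\qquad \cI_s=\lim_{t\to t_s}\cI(t).
\ee
In linear theory it measures the change of a comoving volume caused by a curvature perturbation. We measure data at $t_0$ by $\ve=\|h_0-\delta\|_{H^5}+\|k_0\|_{H^4}$.

\head{Theorem 1.} {\it Let $a$ be smooth, positive and monotone on $[t_0,t_s)$, and put $b=\min(a,1)$.

(i) If $\cI_s<\infty$, there are $\ve_0,C_0>0$ such that every data set with $\ve\le\ve_0$ has a smooth solution on all of $[t_0,t_s)\times\TT$. It satisfies
\be\label{bound}
\|h-\delta\|_{C^1}+b^2\xi+b^4\zeta+\int_0^{\eta_s}\xi\,d\eta\le C_0\,\ve ,
\ee
and $h$ converges in $C^1$ to a Riemannian metric as $t\to t_s$.

(ii) If $\cI_s=\infty$, there are data sets arbitrarily close to $(\delta,0)$ in $C^\infty$ that form a caustic before $t_s$. That is, $\min_{\TT}\det h\to0$ as $t$ tends to some $t_*<t_s$.}

\pf (i) Since $\cI_s$ is finite, so is $\Sigma=\int_0^{\eta_s}a^{-2}d\eta$. Put $z=(\xi^2+\zeta^2)^{1/2}$. Its initial value obeys $z_0\le C\ve$.

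Suppose first that $\cH\ge0$. We work on the maximal interval where $\frac12\delta\le h\le2\delta$ and $z\le z_*$. Here $z_*\le1$ is fixed so that $Cz_*\le1$ for the constant of Lemma 2. Then (\ref{i1}) and (\ref{i2}) give $zz'\le-\cH\xi^2+C\xi z$, with a new $C$. Hence
\be\label{two}
z'\le C\xi,\qquad (a^2\xi)'\le Ca^2z .
\ee
The function $N=z_0+C\int_0^\eta\xi$ is nondecreasing and bounds $z$. Integrating the second inequality gives $\xi\le z_0a^{-2}+CN\cI'$. Since $N'=C\xi$, Gronwall's inequality yields
\[
N\le z_0\,(1+C\Sigma)\exp(C^2\cI_s).
\]
Thus $z$ and $\int\xi\,d\eta$ are $O(\ve)$.

Suppose next that $\cH\le0$, and put $\tilde\xi=a^2\xi$, $\tilde\zeta=a^4\zeta$. We work on the maximal interval where $\frac12\delta\le h\le2\delta$ and $\tilde\xi\le1$. There (\ref{i1}) and (\ref{i2}) give
\[
\tilde\xi'\le Ca^{-2}(\tilde\xi+\tilde\zeta),\qquad
\tilde\zeta'\le-2|\cH|\tilde\zeta+C|\cH|\tilde\xi+Ca^{-2}(\tilde\xi+\tilde\zeta).
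\]
Let $M=z_0+\int_0^\eta a^{-2}(\tilde\xi+\tilde\zeta)$, which is nondecreasing. The first inequality gives $\tilde\xi\le CM$. We integrate the second using
\[
\int_0^\eta|\cH(\eta_1)|\exp\Big(-2\int_{\eta_1}^\eta|\cH|\Big)d\eta_1\le\tfrac12
\]
and obtain $\tilde\zeta\le CM$. Hence $M'\le Ca^{-2}M$ and $M\le z_0\exp(C\Sigma)$. Thus $\tilde\xi$, $\tilde\zeta$ and $\int\xi\,d\eta=\int a^{-2}\tilde\xi\,d\eta$ are $O(\ve)$.

In both cases $h'=2k$, and the time derivative of the Christoffel symbols of $h$ is linear in $\nabla k$. By (\ref{sob}) both are $O(\xi)$, so $h$ has total variation $O(\ve)$ in $C^1$. For small $\ve$ the conditions that define the maximal interval therefore hold with room to spare. By the last statement of Lemma 2 the solution cannot break down either. So the interval is $[0,\eta_s)$, and (i) follows.

(ii) We use a Lema\^{\i}tre--Tolman--Bondi metric \cite{Bondi} with time-dependent vacuum energy. Let $\varrho$ be the radial coordinate in a ball of $\TT$. Let $\kappa(\varrho)=\kappa_0\chi(\varrho)$, where $\kappa_0>0$ is small and $\chi\ge0$ is smooth, supported inside the ball and equal to $1$ near its center. The metric
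\[
ds^2=-dt^2+\frac{(\partial_\varrho L)^2}{1-\kappa\varrho^2}\,d\varrho^2+L^2d\Omega^2
\]
has a diagonal Einstein tensor. Its radial pressure is $p_\varrho=-(2L\ddot L+\dot L^2+\kappa\varrho^2)/L^2$ and its tangential pressure is $p_\varrho+L\,\partial_\varrho p_\varrho/(2\partial_\varrho L)$. It therefore solves (\ref{ein}) and (\ref{mim}) if $p_\varrho=-V(t)$. With $L=\varrho\,a\,y^{2/3}$ and (\ref{bg}), this condition becomes
\be\label{ltb}
(a^2y')'=-\tfrac34\,\kappa\,a^2\,y^{-1/3}.
\ee
Take $y=1$ and $y'=0$ at $\eta=0$. Then $y$ is independent of $\varrho$ near the center and equals $1$ where $\kappa=0$. So the metric is smooth and joins the background outside the ball. Its data tend to $(\delta,0)$ in $C^\infty$ as $\kappa_0\to0$.

While $y>0$, Eq.~(\ref{ltb}) shows that $y$ is nonincreasing. Hence $y^{-1/3}\ge1$, and two integrations give
\[
y\le1-\tfrac34\,\kappa\,\cI(t).
\]
In Cartesian coordinates the volume element is $\sqrt{\det h}=(y^2+\frac23\varrho\,y\,\partial_\varrho y)/\sqrt{1-\kappa\varrho^2}$. Let $t_*$ be the supremum of the times up to which both $y$ and this expression are positive everywhere. Since $\cI_s=\infty$, we have $t_*<t_s$. If $\min y$ stays away from zero, then $y$ is smooth up to $t_*$, and $\det h$ must vanish somewhere at $t_*$. Otherwise $\min y\to0$. At a spatial minimum $\partial_\varrho y=0$, so again $\min\det h\to0$. \eop

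The criterion is easy to apply. An expanding background has $\cI_s\le\eta_s^2/2$. So \emph{every} expanding solution that ends at a finite time is stable, and so is every one with an event horizon, such as de Sitter space or a little rip. A horizon is not necessary, however. The background $a\propto t(\ln t)^\beta$ is stable exactly for $\beta>1/2$, while it has a horizon only for $\beta>1$. For a contracting background the criterion reduces to $\int^{t_s}dt/a^3<\infty$. Initial singularities are covered by reversing time.

When the scale factor stays finite and nonzero, the size of the data need not be restricted. The next result is a rigorous counterpart, in this model, of the series of \cite{BCT}. It also allows the density to diverge.

\head{Theorem 2.} {\it Let $a$ be monotone, $t_s<\infty$ and $a\to a_s\in(0,\infty)$.

(i) For the solutions of Theorem 1(i), $(h,k)$ converges in $C^\infty$ to a data set $(h_s,k_s)$.

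(ii) Every data set $(h_s,k_s)$, of any size, is the $C^\infty$ limit of exactly one solution on some interval $(t_1,t_s)$.

(iii) Let $a$ be extended continuously beyond $t_s$, smooth and monotone for $t>t_s$. Then each of these solutions has a unique local continuation that solves the field equations for $t\neq t_s$ and has $(h,k)$ continuous in $C^\infty$. Every causal geodesic crosses $t_s$ in a unique way with continuous momentum.}

\pf The hypotheses give $\int_0^{\eta_s}(1+|\cH|)\,d\eta<\infty$. Let $E_j$ be the squared $H^j$ norm of $U$ in coordinates, and let $E_*$ be the squared $L^2$ norm of the difference of two solutions, both weighted with ${\sf A}^0$. In (\ref{sh}) the function $\cH$ multiplies only an undifferentiated term. The standard energy estimates \cite{Kato} therefore take the form
\be\label{tame}
|E_j'|\le C_j(1+|\cH|)(1+E_j),\qquad |E_*'|\le C(1+|\cH|)E_* ,
\ee
where the constants depend only on $j$ and on bounds for $\|U\|_{C^1}$ and $e^{-1}$.

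(i) Lemma 2 and (\ref{bound}) supply these bounds up to $\eta_s$. So every $E_j$ is bounded, and $U'$ is integrable in every $H^j$. Hence $U$ converges in $C^\infty$, and the limit obeys (\ref{mom}).

(ii) Let $U_s$ be associated with $(h_s,k_s)$ as in Lemma 1. The constraint (\ref{mom}) does not involve the background, so we may impose the same values $U_s$ at regular times $\eta_l\to\eta_s$. Call the resulting solutions $U_l$. As $E_3$ controls the $C^1$ norm, (\ref{tame}) and $e'=k$ show that for large $l$ they exist on a common interval $(\eta_1,\eta_s)$. On it they have uniform bounds in every $H^j$. By the equation,
\[
\|U_l(\eta)-U_s\|_{H^j}\le C_j\Big|\int_{\eta_l}^\eta(1+|\cH|)\Big| .
\]
The estimate for $E_*$ then shows that the $U_l$ form a Cauchy sequence in $L^2$, uniformly in $\eta$. By interpolation they do so in every $H^j$. The limit solves (\ref{red}), satisfies the constraints and tends to $U_s$. For uniqueness, transport the coframe from $\eta_s$ and apply the estimate for $E_*$ from there.

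(iii) Apply (ii), with time reversed, on the side $t>t_s$. Parametrized by $t$, causal geodesics follow the Hamiltonian $(m^2+a^{-2}h^{ij}p_ip_j)^{1/2}$, with $m=1$ or $0$. The equations for $p$ keep a nonzero momentum bounded and away from zero. The Hamiltonian vector field is therefore continuous in $t$ and locally Lipschitz in $(x,p)$ along the geodesic, and the continuation is unique. \eop

The pair $(h_s,k_s)$ consists of twelve functions, subject to three constraints and three coordinate choices. The remaining six are the same number as for regular data. Part (iii) extends the crossing of soft singularities, studied for FRW metrics in \cite{FL,KGK}, to solutions without symmetry. We make no claim about the field equations on the hypersurface $t=t_s$ itself.

\subsection{Classification of singularities and abrupt events}

For $\gamma_m=1$, the interaction of \cite{CR} and its main parameter are
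\be\label{CRint}
Q=n\alpha\,\bar\rho^{\,-n-1}\frac{d\bar\rho}{d\ln a^3},\qquad V=-c-\alpha\bar\rho^{\,-n},\qquad \nu=\frac{2(n+1)}{2n+1}.
\ee
Here $\alpha,n\neq0$, and as in that paper we take $c=0$ unless $n=-1$. Near each final state below, $a$ is monotone and $\dot V\ne0$, and we choose $t_0$ in that range. Put $\tau=t_s-t$, and let $\asymp$ mean that the ratio lies between two positive constants. For $0<\nu<\infty$, the equation $2\dot H=-\bar\rho-\alpha\bar\rho^{\,-n}$ gives \cite{CR}
\be\label{rates}
a\to a_s,\qquad |H|\asymp\tau^{\nu-1},\qquad|\dot H|\asymp\tau^{\nu-2}.
\ee

In a perturbed solution the pressure is $p=-V(t)$, so any divergence of $p$ or of its derivatives is inherited exactly. The total density, the expansion of the flow and the Ricci scalar are
\be\label{scal}
\rho=3H^2+\Delta,\qquad \theta=3H+\frac{\tr k}{a},\qquad {\cal R}=6\dot H+12H^2+\Delta .
\ee
By the Gauss and Codazzi equations, the electric part of the Weyl tensor is the trace-free part of ${\rm Ric}/a^2+(\tr K)K-K^2$, and the magnetic part is the curl of $K$ up to a conventional sign. In an orthonormal frame this gives
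\be\label{weyl}
{\cal E}=a^{-2}(Y+\cH k)^{\rm TF},\qquad {\cal B}=a^{-2}X .
\ee

\medskip
\noindent{\it 1}. ($1<\nu<2$) {\bf Big brake: stable}
\smallskip

Here $\Delta$ is bounded, so ${\cal R}$ diverges like $6\dot H$, uniformly in space. The Weyl tensor stays bounded. The density and the expansion tend to $r_s/a_s^2$ and $\tr k_s/a_s$, which need not vanish by Theorem 2. Thus the infinite deceleration survives, whereas the exact halt $\rho=\theta=0$ does not. A perturbed big brake is an inhomogeneous sudden singularity.

\medskip
\noindent{\it 2}. ($2<\nu<\infty$) {\bf Big separation: stable}
\smallskip

The curvature components stay bounded, and the same derivatives of $p$ diverge as in the background. Both $\rho$ and $\rho_m$ tend to $r_s/a_s^2$, which may have either sign. The barotropic index $\gamma=\rho_m/\rho$ diverges in the FRW solution, but it tends to $1$ wherever $r_s\neq0$.

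\medskip
\noindent{\it 3}. ($\nu=\infty$ or $\nu<0$) {\bf Infinite $\gamma$-singularity and new $w$-singularity: unstable}
\smallskip

In both events $a\to a_s\in(0,\infty)$ as $t\to\infty$, so $\cI$ grows like $t^2$. By Theorem 1(ii), arbitrarily small perturbations form a caustic at a finite time, before the event. If $\bar\rho_m(t_0)>0$, these perturbations start with positive matter density.

\medskip
\noindent{\it 4}. ($\nu=0$, $\alpha<-1$) {\bf Big rip: stable}
\smallskip

For $n=-1$ and any $c$, the singular solutions of $2\dot H=-c-3(1+\alpha)H^2$ satisfy
\be\label{pow}
a\asymp\tau^q,\qquad \tau H\to-q,\qquad\tau^2\dot H\to-q,\qquad q=\frac{2}{3(1+\alpha)} .
\ee
The rip has $q<0$, and (\ref{bound}) gives $\Delta=O(\tau^{-1}a^{-1}+a^{-2})=o(\tau^{-2})$. Hence $\tau^2{\cal R}\to6q(2q-1)$ uniformly, and the ratio of shear to expansion tends to zero. This holds for every $q<0$. In the adiabatic fluid model, by comparison, the linear criterion of \cite{BL} requires $q\le-1$.

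\medskip
\noindent{\it 5}. ($\nu=0$, $\alpha>-1$) {\bf Big crunch: stable exactly for $\alpha>1$}
\smallskip

Now $q>0$ in (\ref{pow}), and $\cI_s$ is finite exactly when $q<1/3$, that is, when $\alpha>1$. In this range (\ref{bound}) gives $\Delta=O(\tau^{-1-3q}+\tau^{-6q})=o(\tau^{-2})$. Again $\tau^2{\cal R}\to6q(2q-1)$, and the ratio of shear to expansion is $O(\tau^{1-3q})$. A strong enough coupling thus makes pressureless matter isotropize as it collapses. The threshold agrees with the ekpyrotic one for scalar fields \cite{BGIO}. Here the critical case $q=1/3$ is also decided, and it is unstable.

\medskip
\noindent{\it 6}. ($0<\nu<1$) {\bf Big freeze: stable}
\smallskip

Here $\Delta=O(|H|)$, so $\rho/\bar\rho\to1$ and ${\cal R}/(6\dot H)\to1$ uniformly. By (\ref{weyl}), ${\cal E}/H\to k_s^{\rm TF}/a_s$ while ${\cal B}$ stays bounded. The Weyl invariant $|{\cal E}|^2-|{\cal B}|^2$ therefore diverges like $\tau^{2\nu-2}$ wherever the limiting shear is nonzero. In the adiabatic model, Barrow and Lip \cite{BL} found a Bardeen potential that grows like $\tau^{\nu-1}$ and counted this as an instability. In the geodesic model ${\cal E}$ grows at that same rate. It remains smaller than ${\cal R}$ by a factor $\tau$, and the metric converges.

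\subsection{Kr\'olak and Tipler criteria along all causal geodesics}

Consider a causal geodesic with tangent $\ell$ that reaches $t_s$ at a finite affine parameter $\lambda_s$. Following \cite{CR}, we call the singularity K-strong or T-strong along it if, respectively,
\be
{\cal K}=\int^{\lambda_s}|{\cal R}_{\mu\nu}\ell^\mu\ell^\nu|\,d\lambda
\qquad\text{or}\qquad
{\cal T}=\int^{\lambda_s}(\lambda_s-\lambda)\,|{\cal R}_{\mu\nu}\ell^\mu\ell^\nu|\,d\lambda
\ee
diverges, and weak otherwise. The second expression equals the usual double integral. For FRW metrics with generalized power expansions, general geodesics were treated in \cite{FL}.

Let $g(\ell,\ell)=-m^2$ with $m=0$ or $1$, and put $E=dt/d\lambda$. Let $P=\sqrt{E^2-m^2}$ be the momentum seen by the matter and $\mathbf n$ its direction, normalized with $h$. The geodesic equation gives $dE/d\lambda=-P^2[H+k(\mathbf n,\mathbf n)/a]$. Hence either $P\equiv0$ or $(\ln aP)'=-k(\mathbf n,\mathbf n)$. For the solutions of Theorems 1(i) and 2, $\sup|k|$ is integrable in $\eta$, so in the second case
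\be\label{P}
P\asymp1/a .
\ee
From (\ref{ein}), (\ref{bg}) and (\ref{ham}),
\be\label{ric}
{\cal R}_{\mu\nu}\ell^\mu\ell^\nu=-(2P^2+3m^2)\dot H-3m^2H^2+\left(P^2+\tfrac12m^2\right)\Delta .
\ee

\head{Theorem 3.} {\it (i) Take any solution of Theorem 2, for any interaction such that $\bar\rho_m$ has a fixed sign near $t_s$. Along every causal geodesic the singularity is T-weak. It is K-strong if and only if $\bar\rho\to\infty$.

(ii) Take a solution of Theorem 1(i) whose background obeys the three asymptotic relations in (\ref{pow}), with $q<1/3$ and $q\neq0$. If $q\le-1$, the null geodesics are future complete. All other causal geodesics are future incomplete, and along them the singularity is both T-strong and K-strong.}

\pf (i) By (\ref{P}) we have $E\asymp1$, $2P^2+3m^2\asymp1$ and $\lambda_s-\lambda\asymp\tau$. The term $\Delta=O(1+|H|)$ is integrable. The function $H$ is integrable, and it is monotone near $t_s$ by (\ref{bg}). If it is bounded, every term of (\ref{ric}) is integrable, so ${\cal K}$ and ${\cal T}$ are finite.

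Otherwise $|H|$ increases to infinity, and $\tau|H|\le\int_t^{t_s}|H|\,dt\to0$. Hence $\int\tau H^2dt$ is finite, and so is $\int\tau|\dot H|\,dt$ after an integration by parts. This gives ${\cal T}<\infty$. On the other hand,
\[
\int_{t_1}^t|\dot H|\,dt=|H(t)|-|H(t_1)|,\qquad \int_{t_1}^tH^2dt\le|H(t)|\int_{t_1}^{t_s}|H|\,dt .
\]
The last integral is as small as we wish when $t_1$ is close to $t_s$. So the $\dot H$ term dominates and ${\cal K}=\infty$.

(ii) As in cases 4 and 5, $\Delta=o(\tau^{-2})$. Equation (\ref{ric}) becomes
\[
\tau^2\,{\cal R}_{\mu\nu}\ell^\mu\ell^\nu=2qP^2+3q(1-q)m^2+o(E^2).
\]
Both coefficients have the sign of $q$, so $|{\cal R}_{\mu\nu}\ell^\mu\ell^\nu|\asymp E^2/\tau^2$. By (\ref{P}), $E\asymp1$ for timelike geodesics with $q<0$ or $P\equiv0$, and $E\asymp\tau^{-q}$ in all other cases. Thus $\int dt/E$ diverges only for null geodesics with $q\le-1$. Otherwise $\lambda_s-\lambda\asymp\tau/E$, so $|{\cal R}_{\mu\nu}\ell^\mu\ell^\nu|\asymp(\lambda_s-\lambda)^{-2}$ and both integrals diverge. \eop

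For the interaction (\ref{CRint}), the perturbed big brake and big separation are therefore weak in both senses. The big freeze is T-weak and K-strong. The big rip and the stable big crunch are strong in both senses along every causal geodesic that reaches them.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that the single integral (\ref{I}) decides the nonlinear stability of every monotone flat FRW solution with geodesic cold dark matter and VVE on the torus. The proof needs no symmetry, no analyticity and no asymptotic form of the scale factor. It rests on the cancellation of $V$, $\dot H$ and $H^2$ in (\ref{evo}) and on the two inequalities of Lemma 2.

For the interaction of \cite{CR}, the big brake, big separation, big freeze and big rip persist for all small perturbations, and the big crunch does so exactly when $\alpha>1$. The two abrupt events are unstable. The Tipler and Kr\'olak classification found there for comoving observers extends to every causal geodesic that reaches a stable singularity. Other properties depend on the symmetry. The halt at the big brake and the infinite barotropic index at the big separation can be lost, and the big freeze can acquire a divergent Weyl curvature.

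These results concern pressureless matter with energy transfer along its own velocity. Every background metric of \cite{CR} with $\gamma_m\neq1$ is also a background of our model, through (\ref{bg}). We have not, however, treated perturbations of matter with pressure, or interactions that transfer momentum. Such models have a nonzero sound speed in general, and their stability criterion may be different.

\begin{thebibliography}{99}

\bibitem{NOT} S. Nojiri, S. D. Odintsov and S. Tsujikawa, Phys. Rev. D {\bf 71}, 063004 (2005).

\bibitem{review} J. de Haro, S. Nojiri, S. D. Odintsov, V. K. Oikonomou and S. Pan, arXiv:2309.07465.

\bibitem{CR} L. P. Chimento and M. G. Richarte, ``Interacting realization of cosmological singularities with variable vacuum energy'', arXiv:1506.05823.

\bibitem{TK} F. J. Tipler, Phys. Lett. A {\bf 64}, 8 (1977); A. Kr\'olak, Class. Quantum Grav. {\bf 3}, 267 (1986).

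\bibitem{BRSS} J. Beltr\'an Jim\'enez, D. Rubiera-Garcia, D. S\'aez-G\'omez and V. Salzano, arXiv:1607.06389.

\bibitem{CCR} M. Cataldo, L. P. Chimento and M. G. Richarte, arXiv:1702.07743.

\bibitem{BL} J. D. Barrow and S. Z. W. Lip, Phys. Rev. D {\bf 80}, 043518 (2009), arXiv:0901.1626.

\bibitem{BCT} J. D. Barrow, S. Cotsakis and A. Tsokaros, arXiv:1004.2681.

\bibitem{Gio} M. Giovannini, arXiv:astro-ph/0507369.

\bibitem{SBW} G. Simpson, K. Bolejko and S. Walters, arXiv:2612.03097.

\bibitem{BRR} For the Newtonian problem, see U. Brauer, A. Rendall and O. Reula, arXiv:gr-qc/9403050.

\bibitem{HS} M. Had\v zi\'c and J. Speck, arXiv:1309.3502; H. Friedrich, Commun. Math. Phys. {\bf 350}, 803 (2017).

\bibitem{LW} P. G. LeFloch and C. Wei, arXiv:1512.03754; C. Liu and C. Wei, arXiv:1810.11788.

\bibitem{FOW} D. Fajman, M. Ofner and Z. Wyatt, arXiv:2107.00457.

\bibitem{BFW} L. Bernhardt, D. Fajman and Z. Wyatt, arXiv:2607.09326.

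\bibitem{Speck} J. Speck, Arch. Rational Mech. Anal. {\bf 210}, 535 (2013).

\bibitem{RS} I. Rodnianski and J. Speck, Selecta Math. {\bf 24}, 4293 (2018).

\bibitem{BGIO} F. Beyer, D. Garfinkle, J. Isenberg and T. A. Oliynyk, arXiv:2604.00297.

\bibitem{WDW} D. Wands, J. De-Santiago and Y. Wang, arXiv:1203.6776; Y. Wang {\it et al.}, arXiv:1301.5315.

\bibitem{mimetic} E. A. Lim, I. Sawicki and A. Vikman, arXiv:1003.5751; A. H. Chamseddine, V. Mukhanov and A. Vikman, arXiv:1403.3961.

\bibitem{Ash} A. Ashtekar, Phys. Rev. Lett. {\bf 57}, 2244 (1986); M. S. Iriondo, E. O. Leguizam\'on and O. A. Reula, arXiv:gr-qc/9804019; G. Yoneda and H. Shinkai, arXiv:gr-qc/9803077.

\bibitem{FS} G. Fournodavlos and J. Smulevici, arXiv:2006.01498.

\bibitem{Kato} T. Kato, Arch. Rational Mech. Anal. {\bf 58}, 181 (1975); A. Majda, {\it Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables} (Springer, 1984), Ch.~2; M. E. Taylor, {\it Partial Differential Equations III} (Springer, 2011), Ch.~16.

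\bibitem{AM} L. Andersson and V. Moncrief, ``Future complete vacuum spacetimes'', in {\it The Einstein Equations and the Large Scale Behavior of Gravitational Fields} (2004), p.~299.

\bibitem{Bondi} H. Bondi, Mon. Not. R. Astron. Soc. {\bf 107}, 410 (1947).

\bibitem{FL} L. Fern\'andez-Jambrina and R. Lazkoz, Phys. Rev. D {\bf 70}, 121503 (2004); Phys. Rev. D {\bf 74}, 064030 (2006).

\bibitem{KGK} Z. Keresztes, L. \'A. Gergely and A. Yu. Kamenshchik, Phys. Rev. D {\bf 86}, 063522 (2012).

\end{thebibliography}
\end{document}
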